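# The Stability Spectrum of the Giant Cusp in Flame Front Propagation

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

A planar premixed flame is unstable, and in a channel it develops a front with rounded cusps. The standard model is the Michelson–Sivashinsky equation [1]. For a periodic channel of width $2\pi L$ it reads

$$h_t=\frac{1}{2L^2}h_\theta^2+\frac{\nu}{L^2}h_{\theta\theta}+\frac1L Ih+1,\qquad Ie^{ik\theta}=|k|e^{ik\theta},\tag{1.1}$$

with $0\le\theta<2\pi$ and $\nu>0$. We assume $L>\nu$ and define an integer $N\ge1$ and a number $\delta$ by

$$M=L/\nu=2N+\delta,\qquad -1<\delta\le 1.\tag{1.2}$$

We write an eigenvalue of the linearized equation as $-\nu\lambda/L^2$ and call $\lambda$ a *rate*. Constant perturbations of $h$ are factored out.

The following facts are known.

1. There is a steady front, the giant cusp, whose slope has $N$ pairs of poles on one vertical line in the complex plane (Thual, Frisch and Hénon [2]).

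2. One family of its linear modes corresponds to additional poles. The rates are $n(n-\delta)$, $n\ge1$, each taken twice [3–5].

3. The remaining $2N$ modes displace the poles horizontally or vertically, with rates
$$0=\lambda^x_0<\lambda^x_1\le\dots\le\lambda^x_{N-1},\qquad 0<\lambda^y_1\le\dots\le\lambda^y_N .$$
These are eigenvalues of matrices built from the pole heights, which are not known explicitly. Kupervasser's thesis [3] finds numerically that the lowest rates oscillate with $L$ in an almost piecewise linear way.

We determine this second family. Put $d_n=n(n+\delta)$. The main results are as follows.

**Theorem 1 (every width).** For every $L>\nu$,
$$\lambda_n^y>d_n\quad(1\le n\le N),\qquad \lambda_n^x>d_n\quad(1\le n\le N-1).$$

**Theorem 2 (low modes).** For fixed $n$ and $N\to\infty$, uniformly in $\delta$,
$$\lambda_n^y=d_n+O(N^{-2}),\qquad \lambda_n^x=d_n+O(N^{-1}).$$
If $\delta$ is also fixed, then
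$$\lambda_n^x=d_n\Big(1+\frac{2n+\delta+o(1)}{N}\Big),$$
and both eigenvectors tend to the Lommel polynomial (5.9).

**Theorem 3 (high modes).** Let $\lambda_n$ denote either family and let $N\to\infty$. If $n\to\infty$ and $n/M\to0$, then $\lambda_n/n^2\to1$. If $n/M\to a\in(0,\frac12)$, then $\lambda_n/M^2\to E$, where $E$ is the unique solution of
$$a=\frac12-2\int_{\sqrt E}^\infty\frac{\sqrt{\kappa^2-E}}{\sinh\pi\kappa}\,d\kappa .\tag{1.3}$$

**Theorem 4 (no-flux walls).** In the channel $0<\theta<\pi$ with $h_\theta=0$ on the walls, for each $k=0,\dots,N$ there is exactly one steady front with $k$ pole pairs on one wall and $N-k$ on the other. These $N+1$ fronts have the same velocity. All their rates are real and at least $1-|\delta|$, and for $\delta\ge0$ this bound is attained.

The closest earlier work is [3,4] and the stability analysis of Vaynblat and Matalon [5], which gives the sign of the displacement rates. We know of no earlier formula for their values at general $N$. Direct computation of the spectrum becomes unreliable in wide channels because the eigenvalues are badly conditioned [6]. The fronts of Theorem 4 were found numerically by Denet [7]. Joulin and Denet [8] computed their continuum limit and noted that a stability analysis was lacking.

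For zeros of classical polynomials and of Bessel functions, related matrices act triangularly on polynomials and have explicit spectra [9]. The use of polynomials orthogonal on the zeros appears in [10]. The flame poles are not classical zeros, and triangularity fails for them. Our main step shows that the defect is a positive matrix.

Section 2 sets up the pole equations and Section 3 separates the two families of modes. Section 4 proves Theorem 1, Section 5 proves Theorems 2 and 3, and Section 6 proves Theorem 4. Section 7 is a summary.

## 2 Equations of Motion and Pole Decomposition

With $\tau=\nu t/L^2$ and $h=t+2\nu g$, Eq. (1.1) becomes

$$g_\tau=g_{\theta\theta}+g_\theta^2+MIg.\tag{2.1}$$

As shown in [2], it has solutions

$$g=\log\phi+C(\tau),\qquad \phi=\prod_{j=1}^N|1-b_je^{i\theta}|^2,\qquad |b_j|=e^{-y_j}<1 .\tag{2.2}$$

The $2N$ zeros $z_j$ of the trigonometric polynomial $\phi$ are the poles of the slope. They have imaginary parts $\pm y_j$ and obey

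$$\dot z_j=-\sum_{k\ne j}\cot\frac{z_j-z_k}{2}-iM\,\mathrm{sgn}\,\mathrm{Im}\,z_j .\tag{2.3}$$

If all $b_j$ are real, the poles lie on the lines $\mathrm{Re}\,\theta=0,\pi$. Then (2.3) reduces to

$$\dot y_j=-\sum_{k\ne j}\frac{2b_j}{b_j-b_k}-(1+\delta)+\sum_k\frac{2b_jb_k}{1-b_jb_k}=-\frac{\partial W}{\partial y_j},\tag{2.4}$$

$$W=-2\sum_{j<k}\log|b_j-b_k|-(1+\delta)\sum_j\log|b_j|-\sum_{j,k}\log(1-b_jb_k).$$

This is the Lyapunov function of [2], extended to two lines. Its second derivative in a direction $\beta$ of the variables $b$ is

$$W''=2\sum_{j<k}\frac{(\beta_j-\beta_k)^2}{(b_j-b_k)^2}+(1+\delta)\sum_j\frac{\beta_j^2}{b_j^2}+2\sum_{j,k}\frac{\beta_j\beta_k+b_k^2\beta_j^2}{(1-b_jb_k)^2}.$$

The terms with $\beta_j\beta_k$ in the last sum add up to $2\sum_{l\ge0}(l+1)(\sum_j\beta_jb_j^l)^2\ge0$. Hence

$$W''>(1+\delta)\sum_j\beta_j^2/b_j^2\qquad(\beta\neq0).\tag{2.5}$$

Fixing the order and signs of the $b_j$ defines a convex domain, and $W\to+\infty$ at its boundary. So for each $k=0,\dots,N$ there is exactly one steady state with $k$ positive and $N-k$ negative $b_j$. The case $k=N$ is the giant cusp.

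For a steady state put $f=\log\phi$ and $D=-i\partial_\theta$. Let $f_\pm$ be the parts of $f$ with positive and negative frequencies. Since $If=\pm Df+2If_\mp$, Eq. (2.1) gives

$$\phi''\pm MD\phi+2M\phi\,If_\mp=c_N\phi,\qquad c_N=\dot C=N(M-N).\tag{2.6}$$

The value of $c_N$ comes from the coefficient of $e^{iN\theta}$. In particular the velocity depends only on $N$ and $M$.

## 3 Linear Stability in Terms of Poles

This section rederives the splitting found in [3–5], with multiplicities.

### 3.1 Modes of the additional poles

The linearized operator $\mathcal L\psi=\psi''+2f'\psi'+MI\psi$ has compact resolvent. For $\psi=q/\phi$, Eq. (2.6) gives

$$\phi\,\mathcal L\psi=q''+MDq-c_Nq+2Mq\,If_-+2M\phi\,I(q/\phi)_- .$$

The last term has only frequencies below $N$. So for $m=N+n$, $n\ge1$, the $m$-th Fourier coefficient is

$$(\phi\,\mathcal L\psi)_m=-n(n-\delta)q_m+2M\sum_{l\ge1}(If)_{-l}\,q_{m+l}.\tag{3.1}$$

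The conjugate formula holds for $m<-N$.

The spaces $X_K=\{q/\phi:\deg q\le K\}$, $K\ge N$, are therefore invariant. On the two-dimensional quotient $X_{N+n}/X_{N+n-1}$, the operator is the scalar $-n(n-\delta)$.

By (3.1), the coefficients with $m>K$ form a closed system. Its operator is a diagonal one plus a part bounded independently of $K$, so its numerical range moves to real part $-\infty$ as $K\to\infty$. Every generalized eigenfunction thus lies in some $X_K$. The spectrum consists of the rates $n(n-\delta)$ and the spectrum on $X_N$.

### 3.2 Modes of the existing poles

The space $X_N$ is spanned by $1$ and the $2N$ functions $\cot\frac{\theta-z_j}{2}$, which are the derivatives of the family (2.2) up to constants. Modulo constants, $\mathcal L$ therefore acts on $X_N$ as the linearization of (2.3).

For the giant cusp, order the heights as $y_1>\dots>y_N>0$ and let $Y=\{\pm y_j\}$. Equilibrium means

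$$\sum_{y'\in Y\setminus\{y\}}\coth\frac{y-y'}{2}=M\,\mathrm{sgn}\,y,\qquad y\in Y.\tag{3.2}$$

The displacements $r(y)$ obey $\dot r=-\mathcal Ar$, where

$$(\mathcal Ar)(y)=\sum_{y'\in Y\setminus\{y\}}\frac{r(y)-r(y')}{2\sinh^2\frac{y-y'}{2}} .\tag{3.3}$$

Even functions $r$ give the horizontal modes and odd functions give the vertical modes. Both blocks are symmetric for the norm $\|r\|^2=\sum_{j=1}^Nr(y_j)^2$.

## 4 Theorem about the Rates of the Giant Cusp

### 4.1 Action on polynomials

For $n\ge1$ and $w=e^{y'-y}$, multiplication by $1-w$ verifies the identity

$$\frac{1-w^n}{2\sinh^2\frac{y-y'}2}=n\coth\frac{y-y'}2-\Big[n+2\sum_{l=1}^{n-1}(n-l)w^l\Big].$$

The bracket equals $n^2$ at $w=1$. Multiply by $e^{ny}$, sum over $y'\ne y$, and use (3.2):

$$\mathcal Ae^{ny}=n(M\,\mathrm{sgn}\,y-2N+n)e^{ny}-2\sum_{l=1}^{n-1}(n-l)\Big(\sum_{y'\in Y}e^{ly'}\Big)e^{(n-l)y}.$$

Taking even and odd parts we find, at the poles with $y>0$,

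$$\begin{aligned}\mathcal A\cosh ny&=d_n\cosh ny-Mne^{-ny}+\dots,\\ \mathcal A\sinh ny&=d_n\sinh ny+Mne^{-ny}+\dots\end{aligned}\tag{4.1}$$

The dots are combinations of $\cosh my$, respectively $\sinh my$, with $m<n$.

Put $s=\cosh y$. In terms of Chebyshev polynomials, $\cosh ny=T_n(s)$, $\sinh ny=\sinh y\,U_{n-1}(s)$ and $T_n'=nU_{n-1}$. With $d\mu=\frac M\pi\sqrt{1-v^2}\,dv$ on $[-1,1]$, the classical integral and its $s$-derivative are

$$\int\frac{U_{n-1}(v)}{s-v}\,d\mu=Me^{-ny},\qquad \int\frac{U_{n-1}(v)}{(s-v)^2}\,d\mu=\frac{Mne^{-ny}}{\sinh y}.\tag{4.2}$$

So for every polynomial $\xi$,

$$\mathcal A[\xi(s)]=\mathcal T^x\xi-\int\frac{\xi'(v)}{s-v}\,d\mu,\qquad
\frac{\mathcal A[\sinh y\,\xi(s)]}{\sinh y}=\mathcal T^y\xi+\int\frac{\xi(v)}{(s-v)^2}\,d\mu .\tag{4.3}$$

Here $\mathcal T^x$ and $\mathcal T^y$ do not raise the degree. They multiply the leading coefficient in degree $n$ by $d_n$ and $d_{n+1}$ respectively.

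### 4.2 Positivity of the remainder

Let $\pi_0,\dots,\pi_{N-1}$ be the orthonormal polynomials on the points $s_j=\cosh y_j>1$. The weights are $\omega_j=1$ in the horizontal block and $\omega_j=\sinh^2y_j$ in the vertical block. Put

$$\chi_m(v)=\sum_j\frac{\omega_j\pi_m(s_j)}{s_j-v}.$$

For $m\ge n$, the polynomial $\pi_m$ is orthogonal to all polynomials of degree below $n$. Thus (4.3) gives the entries of each block on and below the diagonal, and symmetry gives the rest:

$$\mathcal A^x=\mathrm{diag}(d_0,\dots,d_{N-1})+R^x,\qquad \mathcal A^y=\mathrm{diag}(d_1,\dots,d_N)+R^y,\tag{4.4}$$

$$R^x_{mn}=-\int\pi_n'\chi_m\,d\mu,\qquad R^y_{mn}=\int\pi_n\chi_m'\,d\mu\qquad(m\ge n).$$

Fix $v\in[-1,1]$. The matrix

$$G_{mn}(v)=\sum_j\frac{\omega_j\pi_m(s_j)\pi_n(s_j)}{s_j-v}$$

is positive definite, and so is its derivative $G'(v)$. Since $(\pi_n(s)-\pi_n(v))/(s-v)$ has degree below $n$, we have $G_{mn}=\pi_n\chi_m$ for $m\ge n$.

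Next let $\rho_n=-\pi_n'(v)/\pi_n(v)$. This is the sum of $1/(\sigma-v)$ over the zeros $\sigma$ of $\pi_n$, which all exceed $1$. By interlacing, the $i$-th smallest zero of $\pi_{n+1}$ is below the $i$-th smallest zero of $\pi_n$, and there is one more zero. Hence $0=\rho_0<\rho_1<\rho_2<\cdots$.

Define $K_{mn}=\rho_{\min(m,n)}G_{mn}$. Its quadratic form is

$$\sum_{m,n}K_{mn}u_mu_n=\sum_{k\ge1}(\rho_k-\rho_{k-1})\sum_{m,n\ge k}G_{mn}u_mu_n .$$

So $K$ has zero row and column at index $0$, and it is positive definite on the other indices.

For $m\ge n$ we have $-\pi_n'\chi_m=K_{mn}$ and $\pi_n\chi_m'=G'_{mn}+K_{mn}$. Therefore

$$R^x=\int K\,d\mu,\qquad R^y=\int(G'+K)\,d\mu .\tag{4.5}$$

Thus $R^y$ is positive definite, and $R^x$ is positive definite on the complement of the translation mode $\pi_0$. The sequence $d_n$ increases because $\delta>-1$. The min–max principle applied to (4.4) proves **Theorem 1**. ∎

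## 5 Asymptotic Behavior in Wide Channels

### 5.1 A linear equation for the pole heights

For the giant cusp put $p_l=\sum_jb_j^l$, so that $If_+=-\sum_{l\ge1}p_le^{il\theta}$. Continue (2.6), with the lower sign, to $\theta=iy$, $y>0$. The function $\Phi(y)=e^{-My/2}\phi(iy)$ satisfies

$$\Phi''+\Big(Q-\frac{\delta^2}4\Big)\Phi=0,\qquad Q(y)=2M\sum_{l\ge1}p_le^{-ly}=\sum_j\frac{2M}{e^{y+y_j}-1}.\tag{5.1}$$

Its positive zeros are exactly the $y_j$.

Summing the steady equations (2.4) with weights $1$ and $b_j$ gives

$$2\sum_{l\ge1}p_l^2=N(N+\delta),\qquad 2\sum_{l\ge1}p_lp_{l+1}=(M-1)p_1 .\tag{5.2}$$

The $p_l$ decrease, so $(M-1)p_1\ge N(N+\delta)-2p_1^2$. Since $p_1\le N$ and $M-1\le 2N$, we obtain

$$(N-1)/4\le p_1\le N .\tag{5.3}$$

### 5.2 The highest poles

Put $w=2Mp_1e^{-y}$. Then $\Phi=w^{\delta/2}P(w)$ with a polynomial $P$. Its zeros are $w_j=2Mp_1b_j$ and the points $2Mp_1/b_j$. Rescale $P$ so that $P(0)=1+\delta$.

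Write $Q=\sum q_lw^l$, where $q_1=1$ and $0\le q_l\le(2Mp_1)^{1-l}$. By (5.1) the coefficients of $P$ obey

$$l(l+\delta)P_l=-\sum_{i=1}^lq_iP_{l-i},\qquad P_1=-1.$$

For any fixed radius $\varrho$ and large $N$ we have $\sum q_l\varrho^l\le2\varrho$. The recursion then bounds $|P_l|\varrho^l$ uniformly in $l$, $N$ and $\delta$. Hence, if $N\to\infty$ and $\delta\to\delta_*\in[-1,1]$,

$$P(w)\to\Gamma(2+\delta_*)\,w^{-\delta_*/2}J_{\delta_*}(2\sqrt w)\tag{5.4}$$

locally uniformly. The zeros of the limit are simple and nonnegative. The first is at $0$ only when $\delta_*=-1$.

By Hurwitz's theorem, each $w_k$ tends to the $k$-th of these zeros. Also $P(w)/(w_1-w)$ converges to a function that does not vanish at $0$. Its logarithmic derivative at $0$ shows that $\sum_{j\ge2}1/w_j$ stays bounded.

Now $s_j=Mp_1/w_j+b_j/2$, and $Mp_1$ is of order $N^2$. Every sequence of widths has a subsequence along which $\delta$ converges. So for fixed $n$ and large $N$, uniformly in $\delta$,

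$$s_k\ge cN^2,\quad s_{k+1}\le(1-c)s_k\quad(k\le n+1),\qquad \sum_{j\ge2}s_j\le CN^2 .\tag{5.5}$$

Here and below $c,C>0$ depend only on $n$.

Let $\xi$ have degree $m\le n$, with $|\xi(s_k)|\le1$ for $k\le m+1$. Its Lagrange basis polynomials are $\prod_{k\ne j}(1-s/s_k)/(1-s_j/s_k)$, so (5.5) gives

$$|\xi|\le C,\qquad|\xi'|\le CN^{-2},\qquad|\xi''|\le CN^{-4}\qquad\text{on }[-1,s_{m+1}].\tag{5.6}$$

### 5.3 The low modes

**Vertical block.** Let $m<n$. Normalization gives $|\pi_m(s_j)|\le1/\sinh y_j$. By (5.5) and (5.6), $|\pi_m|\le CN^{-2}$ at all the $s_j$ and on $[-1,1]$. Using (4.2),

$$R^y_{mm}\le CN^{-4}M\sum_je^{-y_j}\sinh y_j\le CN^{-2}.$$

**Horizontal block.** Let $1\le m\le n$. We have $|\pi_m(s_j)|\le1$, so

$$|\pi_m(s_j)-\pi_m(0)|\le C\min(1,s_j/N^2)\quad\text{for all }j.$$

By (5.5) these differences have a bounded sum. Since $\sum_j\pi_m(s_j)=0$, it follows that $|\pi_m(0)|\le C/N$. Moreover,

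$$\int\frac{\pi_m'(v)}{s_j-v}\,d\mu=Me^{-y_j}\big(\pi_m'(0)+O(N^{-4})\big),\qquad
\sum_j\pi_m(s_j)e^{-y_j}=p_1\pi_m(0)+O(N^{-1}).$$

Therefore

$$R^x_{mm}=-Mp_1\,\pi_m'(0)\,\pi_m(0)+O(N^{-2})=O(N^{-1}).\tag{5.7}$$

The norm of a positive matrix is at most its trace. Applying min–max on the first basis vectors, together with Theorem 1, gives the two uniform estimates of Theorem 2.

**The coefficient of $1/N$.** Now fix $\delta$, and work in the horizontal block on the complement of $\pi_0$.

The entries $R^x_{mn}$ with $m\ge n$ are expansion coefficients of the integral in (4.3), whose $N$ values are $O(1/N)$. For each fixed $m$, positivity and (5.7) give $R^x_{mn}=O(1/N)$. Hence $\|R^x\pi_n\|^2=O(1/N)$.

The rate $\lambda_n^x$ stays separated from its neighbours. So its eigenvector is $\pi_n+u$, with $u\perp\pi_n$ and $\|u\|^2=O(1/N)$. The eigenvalue equation gives

$$\lambda^x_n-d_n=R^x_{nn}+\langle u,R^x\pi_n\rangle,$$

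$$\sum_md_mu_m^2\le\langle u,\mathcal A^xu\rangle=\lambda_n^x\|u\|^2-\langle u,R^x\pi_n\rangle=O(1/N).$$

Split $\langle u,R^x\pi_n\rangle$ at a fixed index $m_0$. The lower part is $O(N^{-3/2})$. The upper part is at most a constant, independent of $m_0$, times $1/(N\sqrt{d_{m_0}})$. Since $m_0$ is arbitrary,

$$\lambda_n^x=d_n+R^x_{nn}+o(1/N).\tag{5.8}$$

Let $1/x_k$ be the positive zeros of $J_\delta$. The modified Lommel polynomials are defined by $H_{-1}=0$, $H_0=1$ and

$$H_{m+1}=2x(m+1+\delta)H_m-H_{m-1}.$$

For $\delta>-1$ and $m,l$ of equal parity, the sum $\sum_kx_k^2H_m(x_k)H_l(x_k)$ equals $1/(4(m+1+\delta))$ if $m=l$ and vanishes otherwise [11]. Hence the functions

$$e_n(x)=(-1)^{n-1}\,2\sqrt{2n+\delta}\;x\,H_{2n-1}(x)\tag{5.9}$$

are orthonormal on the points $x_k$. Each is a polynomial of degree $n$ in $X=4x^2$ with no constant term.

The recursion gives $H_{2l}(0)=(-1)^l$ and

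$$(-1)^{n-1}H_{2n-1}/x=2\sum_{l=0}^{n-1}(-1)^l(2l+1+\delta)H_{2l}.$$

Evaluating at $x=0$, and using orthogonality to $H_0$, we get

$$\frac{de_n}{dX}(0)=d_n\sqrt{2n+\delta},\qquad\sum_ke_n(x_k)=\sqrt{2n+\delta}.$$

Put $X_j=s_j/(Mp_1)=1/w_j+O(N^{-2})$. The Taylor coefficients of $\log P$ converge by (5.4). With the product formula for $J_\delta$, this gives $\sum_jX_j^l\to\sum_k(4x_k^2)^l$ for every $l\ge1$.

Subtracting the mean from each monomial $X^l$ changes the Gram matrix by $O(1/N)$. Gram–Schmidt therefore gives $\pi_n-\pi_n(0)\to e_n$ as polynomials in $X$, for a suitable choice of sign. Consequently

$$Mp_1\pi_n'(0)\to d_n\sqrt{2n+\delta},\qquad N\pi_n(0)=-\sum_j\big(\pi_n(s_j)-\pi_n(0)\big)\to-\sqrt{2n+\delta}.$$

By (5.7), $NR^x_{nn}\to d_n(2n+\delta)$. With (5.8) this is the stated expansion.

In the vertical block the integral term again has values $O(1/N)$. So the eigenvector is within $O(N^{-1/2})$ of $\sinh y\,\pi_{n-1}(s)$, and the same moments show that this tends to $e_n$. In both blocks, the normalized displacement of the $k$-th highest pole tends to $e_n(x_k)$. This proves **Theorem 2**. ∎

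### 5.4 The high modes

Consider any sequence of heights $y$ with $\sqrt{Q(y)}\,\min(y,1)\to\infty$. From (5.1), $|Q'|\le Q/(1-e^{-y})$. So $Q$ is asymptotically constant on windows of length $O(Q^{-1/2})$. By Sturm's comparison theorem, the poles in such a window have spacing $(1+o(1))\pi/\sqrt Q$.

Near such a pole $y_j$, the entry of $\mathcal A/Q(y_j)$ linking two poles $m$ places apart therefore tends to $-2/(\pi^2m^2)$.

The diagonal is known exactly. We have $\Phi\propto e^{-My/2}\prod_{y'\in Y}\sinh\frac{y-y'}2$. Computing the second derivative of $\log[\Phi/(y-y_j)]$ at $y_j$ from this product and from (5.1) gives

$$\mathcal A(y_j,y_j)=\frac23Q(y_j)+\frac{1-\delta^2}{6}.\tag{5.10}$$

The columns of $\mathcal A$ sum to zero, its off-diagonal entries are negative, and $\sum_{m\ne0}2/(\pi^2m^2)=2/3$. So no weight escapes to distant poles. Each rescaled column converges in $\ell^1$, and the coupling to the mirror poles vanishes in the limit.

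Both blocks thus converge, on finitely supported vectors, to the bounded convolution operator on $\ell^2(\mathbb Z)$ with symbol

$$\sum_{m\ne0}\frac{2(1-\cos2\pi m\sigma)}{\pi^2m^2}=4\sigma(1-\sigma),\qquad0\le\sigma\le1 .$$

Convergence on a core implies strong resolvent convergence [12]. Hence the spectral measure of either rescaled block at the site $j$ converges. The limiting distribution function is

$$\Omega(E)=1-\sqrt{(1-E)_+}\,.$$

The convergence is uniform in $E$, because $\Omega$ is continuous.

Let $n(\lambda)$ count the rates of one block that do not exceed $\lambda$. It is the sum over $j$ of the masses that these spectral measures give to $[0,\lambda]$. In the intervals $J$ used below, the preceding limits hold uniformly, so the poles in $J$ contribute

$$(1+o(1))\,\frac1\pi\int_J\sqrt Q\;\Omega(\lambda/Q)\,dy.\tag{5.11}$$

**The range $1\ll\lambda\ll M^2$.** Take $J=\{\epsilon\lambda\le Q\le\lambda/\epsilon\}$. We have

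$$2Mp_1e^{-y}\le Q\le 2Mp_1/(e^y-1),$$

so on $J$ the height $y$ tends to infinity and $Q\sim2Mp_1e^{-y}$. Substitute $Q=\lambda\sigma^2$ in (5.11) and let $\epsilon\to0$:

$$\liminf\frac{n(\lambda)}{\sqrt\lambda}\ge\frac2\pi\int_0^\infty\Omega(\sigma^{-2})\,d\sigma=1 .$$

Theorem 1 gives $n(\lambda)\le\sqrt\lambda+2$. Hence $n(\lambda)\sim\sqrt\lambda$, which is the first assertion of Theorem 3.

**The range $\lambda=EM^2$.** Appendix A proves that, locally uniformly for $y>0$,

$$\frac{\sqrt{Q(y)}}M\to\kappa(y)=\frac1\pi\log\coth\frac y4 .\tag{5.12}$$

Since $\frac1\pi\int_0^\infty\kappa\,dy=\frac12=\lim N/M$, the fraction of poles outside $J=[\epsilon,1/\epsilon]$ vanishes as $\epsilon\to0$. Using $|dy|=2\pi\,d\kappa/\sinh\pi\kappa$ in (5.11),

$$\frac{n(EM^2)}M\to2\int_0^\infty\frac{\kappa-\sqrt{(\kappa^2-E)_+}}{\sinh\pi\kappa}\,d\kappa .$$

This is the right side of (1.3). It is continuous and increases strictly from $0$ to $\frac12$, so inversion proves **Theorem 3**. ∎

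## 6 No-Flux Boundary Conditions

Solutions on $0<\theta<\pi$ with $h_\theta=0$ on the walls are the even periodic solutions of (1.1). Section 2 gives existence and uniqueness for each $k$, and (2.6) gives the common velocity.

Section 3.1 applies to all these fronts. Only cosine perturbations are now allowed, so each rate $n(n-\delta)$ occurs once.

The even part of $X_N$ is spanned by $1$ and the $N$ functions $\partial_{b_j}\log\phi$. By (2.4), the remaining rates are the eigenvalues of the Hessian of $W$ in the variables $y_j$. At a critical point its quadratic form on a displacement $r$ is $W''$ with $\beta_j=-b_jr_j$. By (2.5), all these rates exceed $1+\delta$.

Every rate is therefore at least $\min(1-\delta,1+\delta)$, and $1-\delta$ is itself a rate. This proves **Theorem 4**. ∎

## 7 Summary and Conclusions

The spectrum of the giant cusp has an explicit limit in wide channels. Apart from the translation mode, the rates approach

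$$1-|\delta|,\quad1+|\delta|,\quad2(2-|\delta|),\quad2(2+|\delta|),\quad3(3-|\delta|),\ \dots$$

each taken twice. These are continuous piecewise linear functions of $L/\nu$ with period $2$. This proves and quantifies the oscillations observed in [3], including the half of each oscillation that the additional poles do not explain.

At every finite width the displacement rates lie strictly above their limiting values $n(n+\delta)$, and Theorem 2 shows that this bound is asymptotically sharp. The spectral gap of (1.1) about the giant cusp is

$$\frac{\nu}{L^2}\Big[\mathrm{dist}\big(L/\nu,\ \text{odd integers}\big)+\varepsilon\Big],\qquad0\le\varepsilon\le CN^{-2},$$

with $\varepsilon=0$ whenever $\delta\ge0$. With no-flux walls there are at least $N+1$ linearly stable fronts whenever $L/\nu$ is not an odd integer.

These results concern eigenvalues. They do not bound the large transient growth discussed in [6]. Nor do they decide whether a periodic channel can carry a stable front whose poles are not aligned.

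## Appendix A

We prove (5.12). The density $M\kappa/\pi$ was obtained in [2] from a continuum approximation.

Pass to a subsequence along which $p_l/M\to\hat p_l$ for all $l$. By (5.2) and (5.3), $\hat p_1>0$ and $\sum\hat p_l^2\le\frac18$. Then $\sqrt Q/M$ converges locally uniformly to a function $F>0$ with $F^2=2\sum\hat p_le^{-ly}$. The Cauchy–Schwarz inequality gives $F^4\le\frac12(e^{2y}-1)^{-1}$, so $F\in L^3(0,\infty)$.

By the spacing estimate of Section 5.4, the measures $M^{-1}\sum_j\delta_{y_j}$ tend to $F\,dy/\pi$ on compact subsets of $(0,\infty)$. No mass collects at $0$, because at most $e\,p_m$ poles lie below $1/m$ and $\hat p_m\to0$. Mass escaping to infinity does not contribute to $\hat p_l$. Hence $\hat p_l=\frac1\pi\int Fe^{-ly}dy$, that is,

$$F^2=\mathcal KF,\qquad(\mathcal KF)(y)=\frac2\pi\int_0^\infty\frac{F(y')\,dy'}{e^{y+y'}-1}.$$

The function $\kappa=\frac2\pi\sum_{m\text{ odd}}e^{-my/2}/m$ solves the same equation. Indeed, by partial fractions, the coefficient of $e^{-ly}$ on both sides is

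$$\frac{4}{\pi^2l}\sum_{m\text{ odd},\ m<2l}\frac1m .$$

Uniqueness follows by an argument of Brezis–Oswald type [13]. The kernel of $\mathcal K$ is positive and symmetric, and

$$2F(y)F(y')\le F(y)^2\frac{\kappa(y')}{\kappa(y)}+F(y')^2\frac{\kappa(y)}{\kappa(y')}.$$

Therefore

$$\int F^3=\int F\,\mathcal KF\le\int F^2\,\frac{\mathcal K\kappa}{\kappa}=\int F^2\kappa .$$

Exchanging $F$ and $\kappa$ and adding gives $\int(F-\kappa)^2(F+\kappa)\le0$. So $F=\kappa$ for every subsequence. ∎
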